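# Correlation functions for open XXZ spin 1/2 quantum chains with arbitrary boundary magnetic fields in the massive regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the open XXZ chain with anisotropy $\Delta>1$ and real boundary fields of arbitrary strength and direction at both ends. Outside an explicit level-crossing set, we prove that the ground state mean value of every operator on the first $m$ sites converges when the length tends to infinity with fixed parity. The limit is given by explicit $m$-fold integrals. No constraint between the two fields and no hypothesis on Bethe roots are used.

## 1 Introduction

Niccoli and Terras [1] obtained multiple integral representations for correlation functions on the first $m$ sites of an open XXZ chain with an arbitrary field at site 1. Their theorem has three restrictions:

- The field at site $N$ is a specific longitudinal one.
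- Only $\binom{2m}{m}$ of the $4^m$ basis operators are treated.
- The limit $N\to\infty$ relies on the accepted description of the ground state Bethe roots, as does the earlier work [2] on longitudinal fields.

In [3] the first restriction was weakened to Nepomechie's constraint, for the same operators and under a conjecture on the ground state. In [4] all elementary blocks were computed, but with the field at site 1 fixed to a special longitudinal value. For unconstrained fields, Bargheer, Batmunkh and Ryan [5] computed the boundary one-point functions of the finite chain. The vertex operator approach gives integral formulae for longitudinal [6], triangular [7] and, in the XYZ model, general boundary matrices [8]. It postulates the space of states of the infinite system, and does not prove convergence of finite chain ground states.

Here we remove the three restrictions together for $\Delta>1$ (Theorem 5.1). The regime $|\Delta|\le1$, whose interior is included in [1], is not covered.

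The proof rests on operator norm bounds for the monodromy matrix that are uniform in $N$. They show that every limit of ground states solves a system of functional equations with prescribed analyticity. We then prove uniqueness for this system and solve it.

Several ingredients are borrowed. The inversion relation goes back to [9], its open chain form uses fusion [10], and its asymptotic operator form is related to quasi-local charges [11]. Describing states by the zeros of the eigenvalue follows [12], and the role of the parity of $N$ was analysed in [13]. The functional equations are a reduced form [14] of the boundary qKZ equations [15]. The solution combines dynamical weight functions [16] with the idea of the tail operator [17, 8].

Section 2 introduces the model and the bounds. Section 3 describes the ground state eigenvalue. Section 4 derives the functional equations and proves uniqueness. Section 5 gives the correlation functions. The two appendices contain the proofs of the bounds and of the integral solution.

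## 2 The open spin-1/2 XXZ quantum chain

Let $\Delta=\cosh\eta$ with $\eta>0$, let $\vec h_\pm\in\mathbb R^3$, and
$$H=\sum_{j=1}^{N-1}\big(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\Delta\,\sigma^z_j\sigma^z_{j+1}\big)+\vec h_-\cdot\vec\sigma_1+\vec h_+\cdot\vec\sigma_N .$$
We write $V=\mathbb C^2$, $\mathcal A_m=\operatorname{End}V^{\otimes m}$, and $\mathcal A$ for the norm closure of $\bigcup_m\mathcal A_m$. Throughout,
$$q=e^{-\eta},\qquad t=q^2,\qquad z=e^{2u},\qquad (x;t)=\prod_{r\ge0}(1-xt^r).$$

### 2.1 Transfer matrix

Let $R(u)$ be the six-vertex matrix with weights $\sinh(u+\eta),\sinh u,\sinh\eta$, and
$$K_\pm(u)=\cosh u+\frac{\sinh u}{\sinh\eta}\Big[h^z_\pm\sigma^z+\cosh u\,(h^x_\pm\sigma^x+h^y_\pm\sigma^y)\Big].$$
Put $u^*=-u-\eta$ and $\varrho(u)=\sinh(\eta+u)\sinh(\eta-u)$. Let $\operatorname{adj}$ denote the adjugate in the auxiliary space $V_0$. Then
$$R(u)R(-u)=\varrho(u),\qquad R(u^*)=-\operatorname{adj}R(u),\qquad K_\pm(u)K_\pm(-u)=\det K_\pm(u).$$

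Each field determines unique $a_\pm\in[0,1)$ and $b_\pm\in[-1,0]$ such that, omitting the index,
$$\frac{|h^z|}{\sinh\eta}=\frac{(1+a)(1+b)}{(1-a)(1-b)},\qquad \frac{\sqrt{(h^x)^2+(h^y)^2}}{\sinh\eta}=\frac{4\sqrt{-ab}}{(1-a)(1-b)}.\tag{2.1}$$
Equivalently,
$$\det K=\frac{(1-az)(1-a/z)(1-bz)(1-b/z)}{(1-a)^2(1-b)^2}.$$
In the notation of [1], $a=e^{-2|\varphi|}$ and $b=-e^{-2|\psi|}$.

Set $T_L=R_{0L}\cdots R_{01}$, $\hat T_L=R_{01}\cdots R_{0L}$ and $\mathcal K_n=T_nK_-\hat T_n$. For an operator $Y$ on $V_0\otimes V_1\otimes\dots\otimes V_n$, define
$$\mathcal T[Y](u)=\operatorname{tr}_0\big[K_+(u+\eta)\,R_{0N}\cdots R_{0,n+1}\,Y\,R_{0,n+1}\cdots R_{0N}\big].$$
The transfer matrix is $\mathcal T=\mathcal T[\mathcal K_n]$, for any $n$. We use the following standard facts [18, 10]. The $\mathcal T(u)$ commute, $\mathcal T(u)=\mathcal T(u+i\pi)=\mathcal T(u^*)$, and
$$H=\sinh\eta\;\mathcal T'(0)/\mathcal T(0)-N\cosh\eta-\sinh\eta\tanh\eta .\tag{2.2}$$
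Since $\mathcal T(u)^\dagger=\mathcal T(\bar u)$, there is a joint orthonormal eigenbasis. A *ground state* means a joint eigenvector of lowest energy.

Let $\mathcal C_u$ be the linear map of $\operatorname{End}V_0$ which multiplies $1,\sigma^z,\sigma^\pm$ respectively by
$$\cosh u/\cosh u^*,\qquad \sinh u/\sinh u^*,\qquad \sinh2u/\sinh2u^* .$$
The identity $\mathcal T(u)=\mathcal T(u^*)$ holds for all fields and is affine in each of them. Hence
$$\mathcal T[Y](u^*)=\mathcal T[\mathcal C_uY](u),\qquad \mathcal C_u\,\mathcal K_n(u^*)=\mathcal K_n(u).\tag{2.3}$$

### 2.2 Bounds uniform in the length

Let $f(z)=f(1/z)$ be holomorphic near the unit circle and positive on it. Write $\log f=\sum f_rz^r$ and set
$$f^\natural(z)=\exp\Big(\frac{f_0}2+\sum_{r\ge1}f_r\,\frac{z^r+(t/z)^r}{1+t^r}\Big).$$
This function is holomorphic and nonzero near $t\le|z|\le1$. It is invariant under $z\to t/z$, and $f^\natural(z)f^\natural(1/z)=f(z)$. We put $\kappa=\varrho^\natural$, which has these properties in $t^2<|z|<1/t$. We also put $\gamma(u)=|\tan(\pi u/2\eta)|$, which is less than 1 for $|\operatorname{Re}u|<\eta/2$.

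**Proposition 2.1.** *The following estimates hold in operator norm, locally uniformly in $u$, in $\eta$ and in the fields.*

*(i) For $-\eta\le\operatorname{Re}u\le0$, the entries of $T_L(u)$ and $\hat T_L(u)$ have norm at most $|\kappa|^L$.*

*(ii) For $|\operatorname{Re}u|<\eta/2$ there is a holomorphic family of unital homomorphisms $X_u:\operatorname{End}V\to\mathcal A$, with $X_0(y)=y_1$, such that*
$$T_L(u)\,y_0\,T_L(u)^{-1}=X_u(y)+O(\gamma^L).$$
*With $C$ depending only on $\eta$, one has $\|X_u(y)\|\le C\|y\|\,(\eta/2-|\operatorname{Re}u|)^{-1/2}$.*

*(iii) For $|\operatorname{Re}u|<\eta/2$ and fixed $Y$, $\mathcal T[Y](u)\,\mathcal T(-u)=O(|\varrho|^{2N})$. Moreover*
$$\mathcal T(u)\mathcal T(-u)=\varrho^{2N}\big[\Phi+O(\gamma^{2N})\big],\qquad \Phi=\frac{\sinh(2\eta+2u)\sinh(2\eta-2u)}{\sinh(\eta+2u)\sinh(\eta-2u)}\det K_+\det K_- .\tag{2.4}$$

The proof is in Appendix A.

## 3 Transfer matrix spectrum and ground state

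In this section and the next we assume $h^z_\pm\ne0$, so that $\Phi>0$ on $|z|=1$.

### 3.1 Zeros and energy

An eigenvalue $\tau$ is a holomorphic function on the annulus $t\le|z|\le1$ modulo $z\to t/z$. This quotient $\mathcal R$ is a closed disc: its image under $z+t/z$ is a filled ellipse. We represent its points by $q\le|z|\le1$.

Let $\chi$ be a conformal map of $\mathcal R$ onto the unit disc, with $\chi(\bar z)=\overline{\chi(z)}$ and $\chi(\pm1)=\pm1$. Define
$$\mathsf e(z)=\sinh\eta\;\partial_u\chi|_{u=0}\;\frac{1-|\chi(z)|^2}{|1-\chi(z)|^2}.$$
This is positive inside $\mathcal R$. It increases along the real diameter, which consists successively of $[-1,-q]$, the circle $|z|=q$, and $[q,1]$.

**Lemma 3.1.** *The following holds as $N\to\infty$, uniformly over the eigenvalues $\tau$.*

*(a) The zeros $\zeta_1,\dots,\zeta_\nu$ of $\tau$ in $\mathcal R$ lie within $o(1)$ of the circle $|z|=q$ or of the points $a_\pm,b_\pm$. Near such a point of modulus greater than $q$, their number is at most the order of vanishing of $\Phi$.*

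*(b) On $\mathcal R$, $\tau=\pm(1+o(1))\,\Phi^\natural\kappa^{2N}B$, where $B$ is the Blaschke product in $\chi$ with these zeros. The energy is*
$$E=E^0_N+\sum_j\mathsf e(\zeta_j)+o(1),\tag{3.1}$$
*with $E_N^0$ independent of $\tau$.*

*Proof.* Part (a) follows from (2.4) and Rouché's theorem.

Let $f=\tau/(\Phi^\natural\kappa^{2N})$. On the unit circle, $|f|^2=f(z)f(1/z)$. By (2.4), the logarithm of this product is holomorphic and exponentially small in a fixed neighbourhood of the circle. Hence $f=\pm Be^h$, with $h$ and $h'$ exponentially small up to the boundary. Now apply (2.2) and the identity $\partial_\chi\log B(1)=\sum_j(1-|\chi(\zeta_j)|^2)/|1-\chi(\zeta_j)|^2$. ∎

### 3.2 The ground state

Put $\mathsf p=(-1)^{N+1}h^z_-h^z_+$. We exclude the case in which a spinon can be bound to either end at the same energy:

**(H)** It is not the case that both $|b_-|=|b_+|>q$ and $\mathsf p\le0$.

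**Proposition 3.2.** *Assume (H), and let $N$ be large.*

*(i) If $\mathsf p>0$, exactly one eigenvector has $\nu=0$. It is the ground state, and all others have $\nu\ge2$.*

*(ii) If $\mathsf p<0$, the ground state has $\nu$ bounded in $N$. If $a_->q$, it has no zero near $a_-$. If $|b_-|>q$, it has a zero near $b_-$ exactly when $|b_-|>|b_+|$.*

*Proof.* The integer $\nu$ is the winding number of $\tau$ on $|z|=1$. The joint spectrum depends continuously on the parameters, so $\nu$ is preserved along any deformation in which $\tau$ does not vanish on this circle.

First deform the fields linearly to $(0,0,s_\pm\sinh\eta)$, where $s_\pm=\operatorname{sgn}h^z_\pm$. Then $K_\pm=e^{s_\pm u\sigma^z}$. Next let $\eta\to\infty$ with these matrices. On the circle one has $\Phi\ge1$, and by (A.2) and (A.3) the error in (2.4) is at most $Ce^{C\eta}\sinh(\eta/2)^{-2N}$. Together with local uniformity in $\eta$, this shows that the whole deformation is allowed for large $N$.

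With $\check R=PR$, where $P$ is the permutation, one has
$$\mathcal K_N=\check R_{0N}\check R_{N,N-1}\cdots\check R_{21}\,K_{-,1}\,\check R_{21}\cdots\check R_{0N}.$$
Also $\check R(u)/\sinh(\eta+u)\to e^{-u(1-\sigma^z\otimes\sigma^z)/2}$ as $\eta\to\infty$. So $q\,\mathcal T/\sinh^{2N}(\eta+u)$ becomes diagonal in the spins $\sigma_1,\dots,\sigma_N$, and
$$\nu=\#\{1\le j\le N:\sigma_j=\sigma_{j+1}\}+\tfrac12(1+s_-\sigma_1),\qquad \sigma_{N+1}=s_+ .$$
Thus $(-1)^\nu=\operatorname{sgn}\mathsf p$, and for $\mathsf p>0$ exactly one configuration has $\nu=0$. With (3.1) this proves (i).

Now let $\mathsf p<0$, so that $\nu\ge1$. We construct a comparison state with $\nu=1$.

Suppose first that $|b_-|>\max(q,|b_+|)$. Start from the state with $\nu=0$ for the reversed sign of $h_-^z$. Restore the sign by moving $b_-$ to $-1$ and back, at fixed $a_-$. By (2.4), no zero crosses the boundary of the complement in $\mathcal R$ of a thin neighbourhood of $[-1,b_-]$. The final state has odd $\nu$, so by Lemma 3.1(a) it has exactly one zero, near $b_-$. The same construction applies with the two ends exchanged.

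If both $|b_\pm|\le q$, carry out this construction for a value $|b_-|>q$, and then move $b_-$ to its actual value. The zero cannot jump to a point $a_\pm>q$, so it ends near $|z|=q$.

Statement (ii) follows by comparing energies with (3.1), using the monotonicity of $\mathsf e$. ∎

## 4 Functional equations for the mean values of local operators

Under (H), define
$$\mathsf s=\begin{cases}(-1)^{N+1}\operatorname{sgn}h^z_+&\text{if }|b_-|>\max(q,|b_+|),\\ \operatorname{sgn}h^z_-&\text{otherwise.}\end{cases}$$
A global rotation by $\pi$ about the $x$ axis reverses $\mathsf s$. Using it and a rotation about the $z$ axis, we may assume
$$\mathsf s=1,\qquad h^y_-=0,\qquad h^x_-\ge0 .\tag{4.1}$$
Set $a=a_-$. Set $b=b_-$ if $h^z_-\ge0$, and $b=1/b_-$ otherwise. Put $c=\sqrt{-ab}$. Then $0\le a<1$ and $-1/q<b\le0$, and (2.1) holds with $h_-^z$ in place of $|h_-^z|$.

### 4.1 A basis of local operators

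For $\ell\in\mathbb Z$, let $c_\ell=cq^\ell$ and $d_\ell=1+c_\ell^2$, and
$$v_+(\ell)=\binom1{c_\ell},\qquad v_-(\ell)=\binom{-c_\ell}1 .$$
For $\boldsymbol\epsilon\in\{\pm\}^m$ put $\ell_j=\epsilon_1+\dots+\epsilon_j$ and $|\boldsymbol\epsilon\rangle=\bigotimes_jv_{\epsilon_j}(\ell_{j-1})$. These vectors form an orthogonal basis, which is a version of the vertex-IRF basis used in [1].

Let $\mathcal E_m\subset\mathcal A_m$ be the span of the operators $|\boldsymbol\epsilon\rangle\langle\boldsymbol\epsilon'|$ with $\ell_m\ge\ell'_m$. Since $\mathcal E_m+\mathcal E_m^\dagger=\mathcal A_m$, a state is determined by its values on $\mathcal E_m$.

Let $m=n+1$, and identify $V_0$ with site $m$. Put $\mathcal K(z)=e^{u\sigma^z_0/2}\mathcal K_n(u)e^{u\sigma_0^z/2}$. Explicitly,
$$\mathcal K(z)=\sinh^{2n}(\eta+u)\,\check R_n(z)\cdots\check R_1(z)\,K(z)\,\check R_1(z)\cdots\check R_n(z),$$
where
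$$\check R_j(z)=1-\frac{q(z-1)}{z-t}\,e_j,\qquad K(z)=\frac{p(z)P_++p(1/z)P_-}{p(1)},\qquad p(z)=\frac{(z-a)(z-b)}z .$$
Here $P_\pm$ projects onto $v_\pm(0)$ at site 1. The operator $e_j$ is $|s\rangle\langle s|$ on sites $j,j+1$, with $|s\rangle=q^{-1/2}|{\uparrow\downarrow}\rangle-q^{1/2}|{\downarrow\uparrow}\rangle$.

In this gauge, the map $\mathcal C_z$ fixes $1$. It multiplies the matrices $y$ with $\operatorname{tr}(e^{\eta\sigma^z}y)=0$ by $(z-1/z)/(t/z-z/t)$.

**Lemma 4.1.** *The space $\mathcal E_m$ is stable under $\mathcal C_z$ and under left and right multiplication by $\mathcal K(z)$. Moreover $\mathcal E_m\cap(\mathcal A_{m-1}\otimes1)=\mathcal E_{m-1}\otimes1$.*

This is proved in Appendix B.1.

### 4.2 The equations

Let $\mathbb A=\{q\le|z|\le1/q\}$. We consider linear forms $D_m(z)$ on $\mathcal E_m$, with $D_0=1$, subject to four conditions.

**(A)** $D_m$ is holomorphic near $\mathbb A$.

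**(T)** $D_m(z)[O\otimes1]=D_{m-1}(1)[O]$.

**(R)** The form $G_m(z)[Y]:=D_m(z)[Y\mathcal K(z)^{-1}]$ equals $D_m(1/z)[\mathcal K(z)^{-1}Y]$. Near $|z|=q$, it satisfies $G_m(t/z)=G_m(z)\circ\mathcal C_z$.

**(B)** $G_m$ is regular at $z=a$ and at $z=b$ whenever these points lie in $\mathbb A$.

Extend $X_u$ to $\mathcal A_m$ by shifting it by $n$ sites and letting it act as the identity on $\mathcal A_n$.

**Proposition 4.2.** *Let $\omega$ be a weak-$*$ limit point of ground states, with $N$ of fixed parity. Then*
$$D_m(z)[Y]=\omega\big(X_u(e^{-u\sigma^z_0/2}\,Y\,e^{u\sigma^z_0/2})\big)$$
*satisfies (A), (T), (R), (B), and $D_m(1)=\omega$ on $\mathcal A_m$.*

*Proof.* Condition (T) and the last statement are immediate. The conjugations by $e^{u\sigma_0^z/2}$ only change the gauge, so we omit them.

Put $g_N(u)[Y]=\langle\mathcal T[Y](u)\rangle/\kappa^{2N}$ and $\hat\tau_N=\tau_N/\kappa^{2N}$. By Proposition 2.1(i), $g_N$ is bounded on $-\eta\le\operatorname{Re}u\le0$. By Section 3, along a subsequence, $|\hat\tau_N|$ is bounded below on this strip away from finitely many points modulo $i\pi$.

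By Proposition 2.1(iii), $g_N(u)\hat\tau_N(-u)$ is locally bounded for $0\le\operatorname{Re}u<\eta/2$. The maximum principle then makes $g_N$ locally bounded on $-\eta<\operatorname{Re}u<\eta/2$. Pass to subsequential limits $g$ and $\hat\tau\not\equiv0$ on this domain.

With $T'=R_{0N}\cdots R_{0,n+1}$ and $\hat T'$ the reversed product,
$$\mathcal T[Y\mathcal K_n]=\operatorname{tr}_0\big[K_+\,(T'YT'^{-1})\,T'\mathcal K_n\hat T'\big].$$
For $-\eta/2<\operatorname{Re}u<0$, parts (i) and (ii) of Proposition 2.1 give
$$g(u)[Y\mathcal K_n]=\hat\tau(u)\,D_m(u)[Y].$$
Since $\hat T'(u)^{-1}\propto T'(-u)$, the same argument gives $g(u)[\mathcal K_nY]=\hat\tau(u)\,D_m(-u)[Y]$. Both identities extend analytically to $|\operatorname{Re}u|<\eta/2$. Hence $G_m=g/\hat\tau$, and (R) follows from (2.3).

These identities also continue $D_m$ meromorphically across $\operatorname{Re}u=\pm\eta/2$. By Proposition 2.1(ii), it grows at most like the inverse square root of the distance to these lines. So it has no pole on them, which is (A).

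It remains to prove (B). If the point $a$ or $b$ has modulus in $(q,1)$, then $\hat\tau$ does not vanish there, by Proposition 3.2.

If $b=1/b_-$, then $\hat\tau(b_-)=0$. The product $\hat\tau(z)\hat\tau(1/z)=\Phi$ has a simple zero at $b_-$, so $\hat\tau(b)\ne0$.

If the point is $\pm q$, then $G_m$ has at most a simple pole there, by (A). This point is fixed by $z\to t/z$, and $\mathcal C_{\pm q}=1$. So (R) makes the residue equal to its own negative. ∎

### 4.3 Uniqueness

Define
$$\mathcal S(z)Y=\mathcal C_z\big(Y\mathcal K(t/z)\big)\,\mathcal K(z)^{-1},\qquad \mathcal S'(z)Y=\mathcal K(z)^{-1}\,\mathcal C_z\big(\mathcal K(t/z)Y\big).$$
By (2.3), both maps fix $\mathcal A_n\otimes1$.

**Lemma 4.3.** *Modulo $\mathcal A_n\otimes1$, each of $\mathcal S,\mathcal S'$ is a Laurent polynomial in $z$ multiplied by*
$$\frac{(1-z)^{2n}(1-z^2)}{\varrho^{2n}\,(1-t^2/z^2)\det K_-}.$$
*In the gauge of Section 2, as $z\to\infty$, their norms for the Hilbert–Schmidt structure are $q^{-1}+O(|z|^{-1/2})$ if $c\ne0$, and $O(|z|/|\det K_-|)$ if $c=0$.*

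This is proved in Appendix A.

**Proposition 4.4.** *The system (A), (T), (R), (B) has at most one solution.*

*Proof.* We argue by induction on $m$. Let $\delta$ be the difference of two solutions which agree at level $m-1$. By Lemma 4.1, $\delta$ is a form on the image of $\mathcal E_m$ modulo $\mathcal A_n\otimes1$.

*Case $m=1$.* Let $G$ be the form associated with $\delta$ by (R). Then $\delta[P_+]=-\delta[P_-]$ is even under $z\to1/z$. Hence
$$f=G[1]=p(1)\,\delta[P_+]\Big(\frac1{p(z)}-\frac1{p(1/z)}\Big)$$
is odd. By (B) and oddness it is holomorphic on $\mathbb A$, and by (R) it satisfies $f(t/z)=f(z)$. Its Laurent coefficients obey $f_{-r}=-f_r=t^rf_r$, so $f=0$ and $\delta[P_\pm]=0$.

Next, $G[v_+(0)v_-(0)^\dagger]$ is even by (R). The same argument applies to its product with $z-1/z$. Thus $\delta=0$.

*Case $m\ge2$.* By (R),
$$\delta(t/z)=\delta(z)\,\mathcal S(z),\qquad \delta(z/t)=\delta(1/z)\,\mathcal S'(z).\tag{4.2}$$
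Used for $|z|\ge q$, these relations continue $\delta$ meromorphically to $\mathbb C^*$. Put $F=\delta/\Gamma$, where
$$\Gamma(z)=\Gamma(1/z)=\frac{(t^2z^2;t^2)(t^2/z^2;t^2)}{(atz;t)(at/z;t)(btz;t)(bt/z;t)}.$$
The function $\Gamma$ has no zero or pole on $\mathbb A$. The form $F$ satisfies (4.2) with $\mathcal S,\mathcal S'$ multiplied by
$$\frac{\Gamma(z)}{\Gamma(t/z)}=\frac{(1-t^2/z^2)(1-az)(1-bz)}{(1-z^2)(1-at/z)(1-bt/z)}.$$

By Lemma 4.3, the new multipliers vanish to order $2n$ at $z=1$. Hence $F$ vanishes to order $2n$ at $t^{\pm1}$. Their only possible poles in $|z|\ge q$ are $a$, $b$, and a pole of order $2n$ at $1/t$.

The first two create no singularity. Indeed, the left sides of (4.2) are $G(z)$ composed with regular maps, and (B) applies. The pole at $1/t$ is cancelled by the zeros of $F$ at $t^{\pm1}$. So $F$ is holomorphic on $\mathbb C^*$.

Now iterate (4.2), starting from circles whose orbits avoid the poles. Each step multiplies $\max(|z|,|z|^{-1})$ by $1/t$. If $c\ne0$, the norms of the multipliers tend to $c^2/q<1/t$. If $c=0$, they tend to $0$. The change of gauge costs a factor $|z|^{\pm1/2}$, once.

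Therefore $F=o(|z|^{\pm3/2})$ on sequences of circles tending to $\infty$ and to $0$. So $F$ is a combination of $z^{-1},1,z$. It has at least $4n\ge4$ zeros, hence $F=0$. ∎

## 5 Correlation functions

Let $\Pi(x)=(tx;t)(t/x;t)$ and $\theta(x)=(tx^2;t^2)(t/x^2;t^2)$.

Take $\boldsymbol\epsilon,\boldsymbol\epsilon'\in\{\pm\}^m$ with $k=(\ell_m-\ell'_m)/2\ge0$. We associate with them $m$ variables $x_1,\dots,x_m$ and weights $w_\alpha$, in the following order.

1. One variable for each $i$ with $\epsilon_i=-$, by increasing $i$, with
$$w(x)=\frac{1-ab\,t^{\ell_{i-1}}x}{1-x}\Big(\frac{1-tx}{q(1-x)}\Big)^{m-i}.$$
2. Then $k$ variables with $w(x)=1$.
3. Then one variable for each $j$ with $\epsilon'_j=+$, by decreasing $j$, with
$$w(x)=\frac{1-ab\,t^{\ell'_{j-1}}x}{1-x}\Big(\frac{t-x}{q(1-x)}\Big)^{m-j}.$$

All contours are positively oriented. They enclose $0$ and the points $t^r$, $r\ge1$, and exclude $t^{-r}$, $1/a$ and $1/b$. The point $1$ is enclosed for the first group and excluded for the third.

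**Theorem 5.1.** *Let $\Delta>1$. Fix the parity of $N$, and let $\vec h_\pm\in\mathbb R^3$ be any fields satisfying (H), with axes chosen as in (4.1). Then the ground state mean value of every local operator converges as $N\to\infty$. For $k\ge0$,*
$$\begin{aligned}\lim_{N\to\infty}\big\langle\,|\boldsymbol\epsilon\rangle\langle\boldsymbol\epsilon'|\,\big\rangle={}&c^k\,q^{k(\ell_m-k)}\Big(\prod_{j=1}^m\epsilon'_j\Big)\,(t;t)^{2m^2}(t^2;t^2)^{2m}\\ &\times\oint\prod_{\alpha=1}^m\frac{dx_\alpha}{2\pi i}\,\frac{(1-a)(1-b)}{(1-ax_\alpha)(1-bx_\alpha)}\,\frac{\theta(x_\alpha)\,w_\alpha(x_\alpha)}{\Pi(x_\alpha)^{2m}}\\ &\times\prod_{\alpha<\beta}\frac{q(x_\alpha-x_\beta)}{tx_\alpha-x_\beta}\,\Pi(x_\alpha/x_\beta)\,\Pi(x_\alpha x_\beta).\end{aligned}\tag{5.1}$$
*The case $k<0$ follows by complex conjugation. In particular, the field at site $N$ enters the limit only through the sign $\mathsf s$.*

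*Proof.* Suppose first that $h^z_\pm\ne0$. Appendix B constructs a solution of (A), (T), (R), (B) whose value at $z=1$ is (5.1). By Propositions 4.2 and 4.4, every limit point of the ground states agrees with it on $\mathcal E_m$ for all $m$. So there is only one limit point.

Now suppose that one of $h^z_\pm$ vanishes; by (H), the other does not. Replace it by a value of small modulus $\varepsilon$ such that $\mathsf p>0$. This does not change $\mathsf s$.

Every excited state then has at least two zeros, and at most one of them lies near the parameter $b_\pm$ that is close to $-1$. By (3.1), for large $N$ the gap is bounded below independently of $\varepsilon$. The perturbation has norm $\varepsilon$, so the original ground state is unique and lies within $O(\varepsilon)$ of the perturbed one. Let $N\to\infty$ and then $\varepsilon\to0$. Formula (5.1) is continuous in the field, so the result follows. ∎

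*Remark.* For $k=0$, the integrand has the structure found in [1]. Operators with $k\ne0$ do not conserve the height, and are of the type left out in [1, 3]. They require no extra integration: $k$ of the $m$ variables are simply not attached to a site.

## 6 Conclusion

For $\Delta>1$ we have obtained the complete ground state density matrix near the end of a long open chain, for both fields arbitrary. The only excluded fields lie on the level-crossing set in (H), which has codimension one.

The natural full statement would cover all $\Delta>-1$. We have not proved it. Proposition 4.4 uses the periodicity of the equations along the line on which $R$ is unitary, and this periodicity is absent for $|\Delta|\le1$.

## Appendix A. Proofs of the bounds

**Proposition 2.1(i).** On $\operatorname{Re}u=0$, the matrix $R/\kappa$ is unitary, which gives the bound. On $\operatorname{Re}u=-\eta$, the entries of $T_L(u)$ are, up to sign, those of $\hat T_L(u^*)$. The maximum principle gives the bound in between.

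**Proposition 2.1(ii).** View $\operatorname{Ad}R_{0j}$ as a $4\times4$ matrix acting on $\operatorname{End}V_0$, with entries acting on site $j$. Then $\operatorname{Ad}T_L$ is the product of these matrices.

Each factor fixes $1$. Its traceless-to-traceless block, in the basis $\sigma^+,\sqrt{\Delta/2}\,\sigma^z,\sigma^-$, is
$$\Lambda_j=-\frac{\sinh u}{\varrho(u)}\begin{pmatrix}\sinh(u+\eta\sigma_j^z)&-r\sigma_j^-&0\\-r\sigma_j^+&\sinh u&r\sigma_j^-\\0&r\sigma_j^+&\sinh(u-\eta\sigma_j^z)\end{pmatrix},\qquad r^2=\sinh\eta\sinh2\eta .\tag{A.1}$$
On $\operatorname{Re}u=\eta/2$ this matrix is unitary. Indeed, there $\bar u=\eta-u$, and
$$\sinh u\sinh(\eta-u)+r^2=\sinh(\eta+u)\sinh(2\eta-u).$$

Since $T_L(u)^\dagger\propto T_L(-\bar u)^{-1}$, the entries of $\Lambda_L\cdots\Lambda_1$ at $-\bar u$ are adjoints of entries at $u$. So the entries are bounded by 1 on both lines $\operatorname{Re}u=\pm\eta/2$. They vanish to order $L$ on $i\pi\mathbb Z$. By the maximum principle, in the strip
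$$\|(\Lambda_L\cdots\Lambda_1)_{ij}\|\le\min\Big(\gamma(u),\ \frac{|\sinh u|}{\sinh(\eta/2)}\Big)^L.\tag{A.2}$$

Thus the traceless part of $T_Ly_0T_L^{-1}$ is $O(\gamma^L)$. The increments in $L$ of its component along $1$ are also $O(\gamma^L)$. This defines $X_u$. The same bounds hold for $\operatorname{Ad}\hat T_L$, by reversing the sites.

For the norm estimate, let $v=-\bar u$ and $R=R_{00'}(u-v)$. Let $Z_L$ be conjugation by $T_{L,0'}(v)T_{L,0}(u)$. Then
$$Z_L(y^\dagger_{0'})\to X_v(y^\dagger)=X_u(y)^\dagger .$$
The RTT relation gives $Z_L(Ry_0R^{-1})\to X_u(y)$.

Hence the self-adjoint operator $X_u(y)^\dagger X_u(y)$ is annihilated by the characteristic polynomial of the $4\times4$ matrix $y^\dagger_{0'}Ry_0R^{-1}$. Its norm is therefore at most $\|y\|^2\|R\|\|R^{-1}\|$. Finally, $u-v=2\operatorname{Re}u$, and $R^{-1}$ has simple poles at $\pm\eta$.

**Proposition 2.1(iii).** Identify $V_0\otimes V_{0'}$ with $\operatorname{End}V$ by $v\otimes w\mapsto vw^t\sigma^y$. Then $A_0B_{0'}$ acts as $y\mapsto Ay\operatorname{adj}B$, and
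$$T_{L,0}(u)T_{L,0'}(u-\eta)=(-\varrho)^L\operatorname{Ad}T_L(u),\qquad R_{00'}(2u-\eta)=\sinh(2u-2\eta)\,\mathcal C_{-u}\circ\operatorname{adj}.$$
The first identity holds for $\hat T_L$ as well. Sklyanin's computation [18], which uses only crossing and the Yang–Baxter equation, gives
$$\sinh(\eta+2u)\sinh(\eta-2u)\,\mathcal T[y](u)\,\mathcal T[y'](u-\eta)=\varrho^{2N}\operatorname{tr}\big[\mathbb K_+\operatorname{Ad}T_N\;y_0R_{00'}(2u-\eta)y'_{0'}\operatorname{Ad}\hat T_N\big],\tag{A.3}$$
where $\mathbb K_+=K_{+,0'}(u)R_{00'}(-2u-\eta)K_{+,0}(u+\eta)$.

Since $\mathcal T(u-\eta)=\mathcal T(-u)$, the first assertion follows from (ii), applied to the sites beyond $n$.

For the transfer matrix itself, the middle factor is $\mathbb K_-=K_{-,0}(u)R_{00'}(2u-\eta)K_{-,0'}(u-\eta)$. By (2.3) it multiplies $1$ by $\sinh(2u-2\eta)\det K_-$. Likewise, $\mathbb K_+$ multiplies $1$ by $-\sinh(2u+2\eta)\det K_+$. All four factors in the trace are therefore block triangular. The scalar block gives $\Phi$, and the traceless block is $O(\gamma^{2N})$ by (A.2).

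**Lemma 4.3.** We work in the gauge of Section 2. The map $\mathcal S'$ commutes with right multiplication by $\mathcal A_n$, so it suffices to consider it on $\operatorname{End}V_0$.

Write $\mathcal K_{n,0}(v)R_{00'}(2v-\eta)\mathcal K_{n,0'}(v-\eta)$ at $v=-u$ in two ways: with the identities above, and with the Yang–Baxter equation. This gives
$$\mathcal S'(u)=-\frac{\big(\operatorname{Ad}T_n\;\mathbb K_-\operatorname{Ad}\hat T_n\big)(-u)\circ\operatorname{adj}}{\sinh(2u+2\eta)\det K_-}.$$
By (A.1), the traceless block contains the factor $(\sinh u/\varrho)^{2n}$. The traceless block of $\mathbb K_-$ vanishes at $u\in i\pi\mathbb Z/2$, where the image of $\mathbb K_-$ is contained in $\mathbb C\,1$. This proves the first assertion for $\mathcal S'$. The assertion for $\mathcal S$ follows by Hermitian conjugation.

Let $\operatorname{Re}u\to+\infty$. If $c\ne0$, then $\mathcal K_n(u)$ is a scalar times $\sigma_0^x+O(e^{-u})$. The matrix $\mathcal K_n(u^*)$ has the same form, with the scalar multiplied by $-1/t$. The eigenvalues of $\mathcal C_u$ tend to $q,-q,-t,-t$, so the norm tends to $1/q$.

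If $c=0$, use $\|\mathcal K_n\|=O(|z|^{n+1/2})$ at $u^*$ and $-u$, and $\mathcal K_n(u)^{-1}=\mathcal K_n(-u)/(\varrho^{2n}\det K_-)$. ∎

## Appendix B. The integral solution

### B.1 Paths and weight functions

The following identities hold for all $\ell$:
$$\begin{aligned}&d_\ell|s\rangle=q^{-1/2}v_+(\ell)\otimes v_-(\ell+1)-q^{1/2}v_-(\ell)\otimes v_+(\ell-1),\\ &(v_\epsilon(\ell)^\dagger\otimes1)|s\rangle=\epsilon\,q^{-\epsilon/2}\,v_{-\epsilon}(\ell+\epsilon).\end{aligned}\tag{B.1}$$

Represent $Y\in\mathcal A_m$ by $\vec Y=(Y\otimes1)\bigotimes_j|s\rangle_{j,2m+1-j}\in V^{\otimes2m}$. The operations on $Y$ translate as follows.

- Left multiplication by $e_j$ or $K$ acts by the same operator.
- Right multiplication by $e_j$ acts as $e_{2m-j}$.
- Right multiplication by $K(z)$ acts on site $2m$ by the matrix $\tilde K(z)$ with eigenvalue $p(z)/p(1)$ on $v_-(1)$ and $p(1/z)/p(1)$ on $v_+(-1)$.
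- $\mathcal C_z$ is proportional to $\check R_m(t/z^2)$.
- $O\mapsto O\otimes1$ inserts $|s\rangle$ in the middle.

Choose a cut $j\in\{0,\dots,2m\}$, and a sequence $\boldsymbol\epsilon\in\{\pm\}^{2m}$ with $m-k$ minus signs, where $k\ge0$. Put $\lambda_i=\sum_{l<i}\epsilon_l$ for $i\le j$, and $\lambda_i=\sum_{l<i}\epsilon_l-2k$ for $i>j$. For fixed $j$, the vectors $\bigotimes_iv_{\epsilon_i}(\lambda_i)$ are linearly independent. By (B.1), for $j=m$ they span $\vec{\mathcal E}_m$.

Attach one variable to each minus sign and $k$ variables to the cut, and number them $x_1,\dots,x_m$ from left to right. The weight $W$ of the vector is $c^kq^{k(\ell-k)}$, where $\ell=\sum_{l\le j}\epsilon_l$, times one factor for each variable:
$$\begin{aligned}\text{at site }i:&\quad(ab\,t^{\lambda_i}x-z_i)\prod_{l<i}(x-z_l)\prod_{l>i}(qx-z_l/q),\\ \text{at the cut}:&\quad\prod_{l\le j}(x-z_l)\prod_{l>j}(qx-z_l/q).\end{aligned}$$
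Extend $W$ linearly. Call a polynomial *null* if it is a sum of terms $(tx_\alpha-x_{\alpha+1})f$, with $f$ symmetric in $x_\alpha,x_{\alpha+1}$.

**Lemma B.1.** *The span of these vectors does not depend on $j$. Modulo null polynomials, neither does $W$, and*
$$W[\check R_i(z_{i+1}/z_i)v]=\pi_iW[v],$$
*where $\pi_i$ exchanges $z_i$ and $z_{i+1}$.*

*Proof.* Move the cut across site $j$, keeping the other steps fixed. Let $\ell=\sum_{l<j}\epsilon_l$, and let $r$ be the number of variables on the cut or on site $j$. For $r=0$ nothing changes.

For $r\ge1$, site $j$ carries $v_+(\ell-2r)$ or $v_-(\ell-2r+2)$ before the move, and $v_\pm(\ell)$ after it. Each pair is a basis of $V$, so the span is unchanged.

Up to a common symmetric factor, the four weights are affine in each of the $r$ variables. Such a polynomial is null if it vanishes at $(x,tx,\dots,t^{r-1}x)$ for all $x$, because monomials of equal degree are proportional modulo null polynomials. At this point the four weights are a common factor times
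$$c_\ell(x-t^{-r}z_j),\qquad -c_\ell^2t^{1-r}x-z_j,\qquad c_\ell(x-z_j),\qquad -c_\ell^2x-z_j .$$
These are the values on the four vectors of the single linear form $(v_1,v_2)\mapsto c_\ell xv_1-z_jv_2$. So $W$ is unchanged.

For the exchange relation, take $j=2m$ and put $\ell=\lambda_i$. We must show
$$W[e_iv]=\frac{z_{i+1}-tz_i}{q(z_{i+1}-z_i)}\,(1-\pi_i)W[v].$$

For steps $++$, both sides vanish. For steps $--$, $e_iv=0$. In that case $(1-\pi_i)W$ is $(tx_\alpha-x_{\alpha+1})(ab\,t^\ell x_\alpha x_{\alpha+1}-z_iz_{i+1})$ times a factor symmetric in $x_\alpha,x_{\alpha+1}$, so it is null.

For mixed steps, omit the factors symmetric in $z_i,z_{i+1}$. Then
$$(1-\pi_i)W_{+-}=-d_{\ell+1}\,x\,(z_{i+1}-z_i),\qquad(1-\pi_i)W_{-+}=q\,d_{\ell-1}\,x\,(z_{i+1}-z_i),$$
and by (B.1)
$$W[s]=-q^{-1/2}x\,(z_{i+1}-tz_i).\tag{B.2}$$
The relation follows, since $e_i$ maps the two mixed vectors to $q^{-1/2}d_{\ell+1}|s\rangle$ and $-q^{1/2}d_{\ell-1}|s\rangle$. ∎

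Lemma 4.1 follows. With $j=2m$, the space $\vec{\mathcal E}_m$ is spanned by the paths of nonnegative final height. Both the $e_i$ and the insertion of $|s\rangle$ preserve this height. With $j=m$, the matrices $K$ and $\tilde K$ are diagonal.

### B.2 Reflection relations

Define
$$\mathsf k(x,z)=\frac1{(z/x;t^2)(t^2/xz;t^2)(tx/z;t^2)(txz;t^2)},\qquad \phi(x,y)=\frac{(y-x)\,\Pi(x/y)\,\Pi(xy)}{xy\,(tx-y)},$$
and
$$I(z_1,\dots,z_{2m})[v]=\oint\prod_\alpha\Big[\frac{dx_\alpha}{2\pi ix_\alpha}\,\frac{\theta(x_\alpha)\prod_l\mathsf k(x_\alpha,z_l)}{(1-ax_\alpha)(1-bx_\alpha)}\Big]\prod_{\alpha<\beta}\phi(x_\alpha,x_\beta)\;W[v].$$
For generic $z_l$, the common contour encloses the poles from the first two factors of $\mathsf k$. It excludes those from the last two factors, and the points $1/a,1/b$. The function $\phi$ has no poles on $(\mathbb C^*)^2$.

Null polynomials integrate to zero by antisymmetry. So $I$ satisfies the exchange relation of Lemma B.1. We claim that also
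$$\begin{aligned}I(z_1,\dots)[K(z_1)v]&=\frac{p(z_1)}{p(1)}\,I(1/z_1,\dots)[v],\\ I(\dots,z_{2m})[\tilde K(t/z_{2m})v]&\propto I(\dots,t^2/z_{2m})[v],\end{aligned}\tag{B.3}$$
with a proportionality factor independent of $v$.

Take $j=m$. The function $(x-z)\mathsf k(x,z)$ is invariant under $z\to1/z$, and $(tx-z)\mathsf k(x,z)/z$ is invariant under $z\to t^2/z$. This proves (B.3) when the end step is $+$.

When the end step is $-$, use the following identity, with $\zeta=z_1$ or $\zeta=z_{2m}/t$:
$$p(1/\zeta)\,\frac{abx-\zeta}{x-\zeta}-p(\zeta)\,\frac{abx-1/\zeta}{x-1/\zeta}=\frac{(1/\zeta-\zeta)(1-ab)(1-ax)(1-bx)}{(x-\zeta)(x-1/\zeta)}.$$
In the difference of the two sides of (B.3), the boundary denominator of the variable attached to the end site then cancels.

At the left end, the remaining integrand is odd under $x_1\to1/(tx_1)$. Indeed, $\theta(x)/x$ is odd, while $\phi(x,y)$, $(tx-z_l)\mathsf k(x,z_l)$ and $x\,\mathsf k(x,z_1)/(x-1/z_1)$ are invariant.

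At the right end, the remaining integrand is odd under $y=x_m\to t/y$. Indeed, $\theta(y)$ is multiplied by $-y^2/t$. Each of the $m-1$ factors $\phi(x_\alpha,y)$ is multiplied by $y^4/t^2$. Each of the $2m-1$ factors $(y-z_l)\mathsf k(y,z_l)$ is multiplied by $t/y^2$. The factor from site $2m$ is invariant.

Both involutions exchange the inner and outer poles. So both differences vanish.

### B.3 Specialization

Put $J_m(z,z')=I(1,\dots,1,z,z',t,\dots,t)$. This is defined for generic $z,z'$. Indeed, with $j=m$, the weight of each variable removes either all the inner poles or all the outer poles at $x=1$. Define
$$D_m(z)[Y]=N_m(z)\prod_{i<m}N_i(1)\;J_m(z,tz)[\vec Y],$$
$$N_m(z)=(-1)^mq^{-m-1/2}z^{-m-1}(1-az)(1-bz)\,\Pi(1)\,\Pi(z)^{2m-2}\,(t^2z^2;t^2)(t^2/z^2;t^2).$$
We shall use
$$\mathsf k(x,z)\,\mathsf k(x,tz)=\frac{-xz}{(x-z)^2\,\Pi(x/z)\,\Pi(xz)}.\tag{B.4}$$

*Condition (T).* Take $j=m-1$, insert $|s\rangle$ in the middle, and let $z'\to tz$. By (B.2) the integrand has the factor $z'-tz$. Only the pinch between $x=z$ and $x=z'/t$, for the variable attached to the middle pair, survives. It gives the residue at $x=z$.

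For every other variable, the factor $\phi$ linking it to this residue cancels (B.4) and the weight of the middle pair. The remaining scalar is
$$-\frac{q^{3/2}z^2\,\theta(z)}{\Pi(1)\,\Pi(z^2)\,(1-az)(1-bz)}\Big(\frac{-qz}{\Pi(z)^2}\Big)^{m-1}=\frac1{N_m(z)} .$$
This proves (T).

*Condition (A).* Take $j=m$ and $z\in\mathbb A$. By (B.4), the contours can only be pinched by the pole $x=z$, and only when $z\in\{\pm q^{\pm1},1/a,1/b\}$. Near such a point, move the contours across this simple pole. At most one variable contributes a residue, since $\phi(x,x)=0$. The possibly singular factor of that residue is $\theta(z)/[\Pi(z^2)(1-az)(1-bz)]$, and its product with $N_m(z)$ is regular.

*Condition (R).* Move one of the two middle variables to its end of the chain, apply (B.3), and move it back. Alternatively, exchange the two middle variables. This gives
$$\begin{aligned}J_m(z,t/z)[\overrightarrow{\mathcal K(z)Y}]&=\sinh^{2n}(\eta+u)\,\frac{p(z)}{p(1)}\,J_m(1/z,t/z)[\vec Y],\\ J_m(z,t/z)[\overrightarrow{Y\mathcal K(z)}]&\propto J_m(z,tz)[\vec Y],\\ J_m(z,t/z)[\overrightarrow{\mathcal C_zY}]&\propto J_m(t/z,z)[\vec Y].\end{aligned}$$
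So both identities in (R) hold up to scalar factors. These factors equal 1, as one sees by taking $Y=\mathcal K(z)$ and $Y=\mathcal K(t/z)$ and using (T) and (2.3).

*Condition (B).* The first of the three relations shows that $G_m(z)$ is a constant times
$$\frac{N_m(1/z)\,J_m(z,t/z)}{p(z)\,\sinh^{2n}(\eta+u)} .$$
The factor $p(z)$ cancels against $N_m(1/z)$. In $J_m(z,t/z)$, the moving inner poles are $zt^r$ and $t^{r+1}/z$, and the moving outer poles are $t^{-r}/z$ and $zt^{-r-1}$, with $r\ge0$. For $q\le|z|<1/q$, a pinch requires $z\in\{\pm1,1/a,1/b\}$. Since $b\ne-1$ when $h_-^z\ne0$, there is none at $z=a$ or $z=b$.

*Value at $z=1$.* By (B.1), the vector representing $|\boldsymbol\epsilon\rangle\langle\boldsymbol\epsilon'|$ is $\prod_j\epsilon'_jq^{-\epsilon'_j/2}$ times a path vector with the cut at $m$. By (B.4), each variable acquires the factor $(-qx)^m\,\Pi(x)^{-2m}\,w(x)$, with an extra factor $q$ in the third group. Finally,
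$$\prod_{i\le m}N_i(1)=(-1)^{m(m+1)/2}\,q^{-m(m+2)/2}\,[(1-a)(1-b)]^m\,(t;t)^{2m^2}(t^2;t^2)^{2m}.$$
Multiplying these factors gives (5.1). ∎
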